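\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\rbar}{\bar r}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\Xtri}{X_{\rm tri}^\square}
\newcommand{\Utri}{U_{\rm tri}^\square}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\unr}{unr}

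\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\title[The patched eigenvariety and the trianguline variety]
{The patched eigenvariety and the trianguline variety: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breuil, Hellmann and Schraen proved that the patched eigenvariety is reduced and
is a union of irreducible components of a space of trianguline representations.
We give a shorter proof. It uses no moduli space of triangulations, no global
triangulation theorem, no locally analytic principal series and no generic
semisimplicity argument.

\bigskip\noindent
{\scshape R\'esum\'e.}
Nous red\'emontrons, par une voie plus courte, le th\'eor\`eme de Breuil, Hellmann
et Schraen selon lequel la vari\'et\'e de Hecke-Taylor-Wiles est r\'eduite et
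form\'ee de composantes irr\'eductibles d'un espace de repr\'esentations
triangulines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime. This note is about the main theorem of \cite{BHS}, which
describes the eigenvariety of a Taylor--Wiles patched representation in terms of
local Galois representations.

The global data are a CM extension $F/F^+$, a definite unitary group in $n$
variables over $F^+$, and an automorphic mod $p$ representation $\rhobar$ of the
Galois group of $F$. One also fixes a finite set $S$ of places of $F^+$, split in
$F$, which contains the ramified places and the set $S_p$ of places above $p$.
We work under the hypotheses of \cite[\S\S2.4, 3.2]{BHS}; in their original form
these require that $p\geq 2n+2$ and that $\rhobar$ be absolutely irreducible over
$F(\zeta_p)$. The patching construction of \cite{CEGGPS} then gives a Banach
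representation $\Pi_\infty$ of $G=\prod_{v\in S_p}\GL_n(F_v^+)$. It carries an
action of a ring $R_\infty$ with generic fibre
\[\fX_\infty=\fX^\square_{\rhobar_p}\times\fX^\square_{\rhobar^p}\times\UU^g .\]
The three factors are the reduced framed deformation space at the places of $S_p$,
the same space at the places of $S\smallsetminus S_p$, and an open polydisc. Let
$\widehat T$ be the character space of the diagonal torus of $G$. The
Jacquet--Emerton module of $\Pi_\infty$ defines a coherent sheaf on
$\fX_\infty\times\widehat T$, whose schematic support is the \emph{patched
eigenvariety} $X_p(\rhobar)$. On the Galois side we have the product
$\Xtri(\rhobar_p)\subset\fX^\square_{\rhobar_p}\times\widehat T$ of the local
trianguline varieties. Write $\iota$ for the normalising twist \eqref{iota}.

\begin{theo}[{\cite[Th.~1.1, Cor.~3.20, Th.~3.21]{BHS}}]\label{main}
The space $X_p(\rhobar)$ is reduced. As a closed subspace of
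$\fX_\infty\times\widehat T$, it is a union of irreducible components of
$\iota(\Xtri(\rhobar_p))\times\fX^\square_{\rhobar^p}\times\UU^g$.
\end{theo}

Apart from spectral theory, the proof in \cite{BHS} has three long parts. The
dimension of the trianguline variety is computed from a moduli space of
triangulations, its admissible locus, and the global triangulation theorem of
\cite{KPX}. Classical points are shown to be dense by means of the Orlik--Strauch
functors and Breuil's adjunction formula. Reducedness comes from a generic
semisimplicity statement, by the method of \cite{CheJL}. The later versions that
we know keep to this route: see for example \cite[\S4.1]{Ding} and, for the local
part, \cite{CMQ}.

We keep the final dimension count of \cite{BHS} and replace these three parts. All
the work is done at \emph{good} points, which are defined by one inequality
between weights and slopes (Definition \ref{good}).

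\begin{itemize}
\item The count only needs an upper bound for the dimension at good points. We
read it off from the differential of the Pl\"ucker embedding (Proposition
\ref{tangent}).
\item We prove that the \emph{ideal} of the trianguline variety kills the Jacquet
module. It suffices to check this on fibres of good weight. There the module lives
on an \'etale cover of a crystalline deformation space, which is reduced by
definition (Proposition \ref{fibre}). The only classicality result needed is the
elementary small slope argument.
\item The inclusion is thus obtained scheme-theoretically, so $X_p(\rhobar)$
inherits reducedness from the trianguline variety.
\end{itemize}

Several ideas are borrowed. The use of exterior powers to constrain families goes
back to \cite[Ch.~4]{BC}, following \cite{KisinFM}. It gives tangent space bounds,
also at critical points, in \cite{Bergdall} and \cite[\S4]{BHS2}, and Pl\"ucker
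data are used systematically in \cite{CMQ}. The cover of the crystalline
deformation space and its map to the trianguline variety are in
\cite[\S2.2]{BHS2}, where they are used together with Theorem \ref{main} rather
than to prove it. The small slope argument is Emerton's \cite[\S4.4]{Em}, and the
appendix is in the spirit of Loeffler's comparison \cite{Lo} of two constructions
of eigenvarieties. What we have not seen elsewhere is the reduction of Theorem
\ref{main} to Propositions \ref{tangent} and \ref{fibre}, and the short proof of
the former. From \cite{BHS} we take only the setting and the definitions. We
neither use nor reprove its theorem that \emph{all} components of the trianguline
variety have the expected dimension.

Section \ref{local} is purely local. Section \ref{patched} recalls the two
properties of $\Pi_\infty$ that we need and proves Theorem \ref{main}. The
spectral theory is in the appendix.

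\medskip
\emph{Notation.} The coefficient field $L$ is a finite extension of $\Q_p$
containing the images of all embeddings of the $p$-adic fields that occur. Rigid
spaces are over $L$, and $\UU$ is the open unit disc. For irreducible components
we refer to \cite[\S2.2]{Conrad}. The $j$-th elementary symmetric polynomial is
$\sigma_j$.

Let $K/\Q_p$ be finite, with uniformiser $\varpi$ and residue field of order
$q_K=p^f$. We normalise $\val$ on $\overline L$ by $\val(\varpi)=1$, so that
$\val(q_K)=[K:\Q_p]$. For $\mathbf m\in\Z^{\Hom(K,L)}$, we write $z^{\mathbf m}$
for the character $z\mapsto\prod_\tau\tau(z)^{m_\tau}$ of $K^\times$. The
unramified character with value $a$ at $\varpi$ is $\unr(a)$. As in \cite{BHS},
the cyclotomic character corresponds to
$\varepsilon=z^{\mathbf 1}\unr(q_K^{-1})$ and has Hodge--Tate weight $1$. The
\emph{Frobenius eigenvalues} of a crystalline representation are those of
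$\varphi^f$ on $D_{\rm cris}$.

\section{Deformation spaces}\label{local}

Fix an extension $K/\Q_p$ of degree $d$ and an $n$-dimensional representation
$\rbar$ of its Galois group $\mathcal G_K$ over the residue field of $L$.

\subsection{The trianguline variety}

Let $R^{\bar\square}_{\rbar}$ be the largest reduced and $p$-torsion free quotient
of the framed deformation ring of $\rbar$, and $\fX^\square_{\rbar}$ its generic
fibre. Let $\mathcal T$ be the character space of $K^\times$. We write $\cR$ for
the Robba ring of $K$, with coefficients given by the context, and $\cR(\eta)$ for
the rank one $(\varphi,\Gamma_K)$-module attached to a character $\eta$.

A point $\delta\in\mathcal T^n$ is \emph{regular} if no $\delta_i/\delta_j$ with
$i\ne j$ has the form $z^{-\mathbf m}$ or $\varepsilon z^{\mathbf m}$ with
$\mathbf m\geq0$. Let $\Utri(\rbar)^{\rm reg}$ be the set of points
$(r,\delta)\in\fX^\square_{\rbar}\times\mathcal T^n$ such that $\delta$ is regular
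and $D_{\rm rig}(r)$ has an increasing filtration with graded pieces
$\cR(\delta_1),\dots,\cR(\delta_n)$. The \emph{trianguline variety}
$\Xtri(\rbar)$ is the Zariski closure of this set, with its reduced structure.

We use the following facts about $(\varphi,\Gamma_K)$-cohomology. As usual $h^i$
denotes $\dim H^i$.
\begin{itemize}
\item[(C1)] Over affinoid algebras, $D_{\rm rig}$ commutes with base change. The
cohomology of a $(\varphi,\Gamma_K)$-module over an affinoid algebra $A$ is
computed, compatibly with base change, by a complex $C^0\to C^1\to C^2$ of finite
projective $A$-modules \cite[Th.~2.2.17, 4.4.3, 4.4.5]{KPX}.
\item[(C2)] Over a finite extension of $L$, we have
$H^i(D_{\rm rig}(r))=H^i(\mathcal G_K,r)$ and
$h^0(D)-h^1(D)+h^2(D)=-d\operatorname{rk}D$ \cite{Liu}. Moreover
$H^0(\cR(\eta))=0$ unless $\eta=z^{-\mathbf m}$, and $H^2(\cR(\eta))=0$ unless
$\eta=\varepsilon z^{\mathbf m}$, with $\mathbf m\geq0$ \cite[Prop.~6.2.8]{KPX}.
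\end{itemize}

\subsection{Good crystalline points}

\begin{defi}\label{good}
Let $\bk=(k_{\tau,i})\in(\Z^n)^{\Hom(K,L)}$. A point $\delta\in\mathcal T^n$ is
\emph{good of weight $\bk$} if $\delta_i=z^{\bk_i}\unr(\varphi_i)$ for some
$\varphi_1,\dots,\varphi_n$, and if for all $\tau$ and all $i<n$
\begin{equation}\label{gap}
k_{\tau,i}-k_{\tau,i+1}>d+\sum_{j=1}^n|\val\delta_j(\varpi)|.
\end{equation}
\end{defi}

Put $[i]=\{1,\dots,i\}$. For $J\subset[n]$ put $\delta_J=\prod_{j\in J}\delta_j$
and $\varphi_J=\prod_{j\in J}\varphi_j$. The next lemma is the usual numerical
criterion for non-criticality (compare \cite[Rem.~2.4.6]{BC}).

\begin{lemm}\label{numerical}
Let $\delta$ be good of weight $\bk$.\\
(i) We have $\varphi_i/\varphi_j\notin\{1,q_K^{\pm1}\}$ for $i\neq j$, and
$\varphi_J\neq\varphi_{[i]}$ for every $J\ne[i]$ of cardinality $i$. In particular
$\delta$ is regular.\\
(ii) If $r$ is a crystalline lift of $\rbar$ with Hodge--Tate weights $\bk$ and
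Frobenius eigenvalues $\varphi_1,\dots,\varphi_n$, then
$(r,\delta)\in\Utri(\rbar)^{\rm reg}$.
\end{lemm}

\begin{proof}
Since $\val\varphi_i=\val\delta_i(\varpi)-\sum_\tau k_{\tau,i}$, the inequality
\eqref{gap} gives $\val\varphi_{i+1}-\val\varphi_i>d=\val q_K$. This proves (i).

The ordering of the $\varphi_i$ defines a $\varphi$-stable flag in
$D_{\rm cris}(r)$. By Berger's equivalence (\cite{Berger}, see
\cite[\S2.4.2]{BC}) this flag comes from a triangulation with parameters
$\delta'_i=z^{\bk'_i}\unr(\varphi_i)$, where each $(k'_{\tau,i})_i$ is a
permutation of $(k_{\tau,i})_i$. Weak admissibility, applied to the $i$-th step of
the flag, says that
\[0\leq\val\delta'_{[i]}(\varpi)
=\val\delta_{[i]}(\varpi)-\sum_\tau\sum_{j\leq i}(k_{\tau,j}-k'_{\tau,j}).\]
For $i<n$ each inner sum is either $0$ or at least $k_{\tau,i}-k_{\tau,i+1}$. By
\eqref{gap} they all vanish, so $\delta'=\delta$.
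\end{proof}

\subsection{The tangent space at a good point}

\begin{prop}\label{tangent}
Let $x=(r,\delta)\in\Utri(\rbar)^{\rm reg}$ with $\delta$ good. The tangent space
$T_x$ of $\Xtri(\rbar)$ at $x$ has dimension at most $n^2+d\,\frac{n(n+1)}2$.
\end{prop}

\begin{proof}
We work over $L'=k(x)$. Let $D=D_{\rm rig}(r)$, with its triangulation, and put
$D^{(i)}=(\bigwedge^iD)(\delta_{[i]}^{-1})$ for $1\leq i\leq n$. The determinant
of the $i$-th step of the triangulation gives an invariant vector
$e_i\in D^{(i)}$. The quotient $D^{(i)}/\cR e_i$ is a successive extension of the
modules
\begin{equation}\label{pieces}
\cR(\delta_J/\delta_{[i]}),\qquad |J|=i,\quad J\neq[i].
\end{equation}
These have no $H^0$, by Lemma \ref{numerical}(i) and (C2). Hence
$H^0(D^{(i)})=L'e_i$.

\emph{The vector $e_i$ lifts along every tangent vector.} The definition of
$D^{(i)}$ makes sense over all of $\Xtri(\rbar)$. By (C1), the $H^0$ of its fibre
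at a point $y$ is the kernel of $\partial(y)$, for a locally defined map of vector
bundles $\partial:C^0\to C^1$. So the points where this $H^0$ is nonzero form an
analytic subset. This subset contains $\Utri(\rbar)^{\rm reg}$, hence is the whole
space. As $\ker\partial(x)$ is a line, $\partial$ has constant rank near $x$.
Since $\Xtri(\rbar)$ is reduced, $\ker\partial$ is a line subbundle near $x$. Thus
$e_i$ extends to an invariant section over a neighbourhood of $x$.

\emph{The Pl\"ucker sequence.} Let $\End(D)$ act on $\bigwedge^iD$ by derivations,
and define
\[\psi:\End(D)\oplus\cR^n\longrightarrow\bigoplus_{i=1}^nD^{(i)},\qquad
(u,(a_i))\longmapsto(ue_i-a_ie_i)_i .\]
Projection to $\End(D)$ identifies $\ker\psi$ with the module
$\End_{\rm Fil}(D)$ of endomorphisms that preserve the triangulation.

In a basis adapted to the triangulation, $\varphi$ and $\Gamma_K$ have upper
triangular matrices. Applying an algebraic representation of the upper triangular
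group to these matrices gives an exact functor from such representations to
$(\varphi,\Gamma_K)$-modules. The map $\psi$ comes, under this functor, from the
map of representations given by the same formula. Its image contains every $e_i$,
so its cokernel is a successive extension of modules \eqref{pieces} and has no
$H^0$. Therefore $H^1(\operatorname{im}\psi)$ injects into
$\bigoplus_iH^1(D^{(i)})$, and the sequence
\begin{equation}\label{plucker}
H^1(\End_{\rm Fil}(D))\longrightarrow H^1(\End(D)\oplus\cR^n)
\xrightarrow{\ \psi\ }\bigoplus_iH^1(D^{(i)})
\end{equation}
is exact.

\emph{The count.} A tangent vector is a deformation $(\tilde r,\tilde\delta)$ to
$L'[\epsilon]/(\epsilon^2)$. Let $c\in H^1(\End(D))$ be the class of
$D_{\rm rig}(\tilde r)$ and $c_i\in H^1(\cR)$ the class of
$\cR(\tilde\delta_{[i]})$. If all these classes vanish, then $\tilde\delta=\delta$
and $\tilde r$ is conjugate to $r$ under $1+\epsilon M_n(L')$. So the linear map
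\[T_x\longrightarrow H^1(\End(D)\oplus\cR^n),\qquad
(\tilde r,\tilde\delta)\longmapsto(c,(c_i))\]
has a kernel of dimension at most $n^2-h^0(\End(D))$.

On the induced deformation of $D^{(i)}$, the actions of $\varphi$ and $\Gamma_K$
are multiplied by the cocycle $1+\epsilon(c-c_i)$. The obstruction to lifting
$e_i$ is therefore $ce_i-c_ie_i\in H^1(D^{(i)})$. We have seen that it vanishes.
So $(c,(c_i))$ is killed by $\psi$, and \eqref{plucker} gives
\[\dim T_x\leq n^2-h^0(\End(D))+h^1(\End_{\rm Fil}(D)).\]
The module $\End_{\rm Fil}(D)$ is a successive extension of the
$\cR(\delta_i/\delta_j)$ with $i\leq j$. It has no $H^2$, by Lemma
\ref{numerical}(i) and (C2). Its $h^1$ is thus
$h^0(\End_{\rm Fil}(D))+d\,\frac{n(n+1)}2$, and we conclude because
$h^0(\End_{\rm Fil}(D))\leq h^0(\End(D))$.
\end{proof}

\section{The patched eigenvariety}\label{patched}

For $v\in S$, let $\rhobar_v$ be the restriction of $\rhobar$ at the chosen place
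of $F$ above $v$. For $v\in S_p$ we use the notation of Section \ref{local} with
$K=F_v^+$, adding an index $v$.

Let $B=TN$ be the upper triangular subgroup of $G$, and $\overline N$ the lower
unipotent subgroup. Put $K_p=\prod_{v\in S_p}\GL_n(\cO_{F_v^+})$,
$T^0=T\cap K_p$ and $N^0=N\cap K_p$. The Lie algebras over $\Q_p$ of $G,B,N$,
tensored with $L$, are $\mathfrak g,\mathfrak b,\mathfrak n$. The monoid
$T^+=\{t\in T\mid tN^0t^{-1}\subset N^0\}$ acts on the $N^0$-invariants of any
representation of $B$ by
\[U_t\,\xi=\sum_{\nu\in N^0/tN^0t^{-1}}\nu t\,\xi .\]
Let $t_{v,i}\in T^+$ be $\mathrm{diag}(\varpi_v,\dots,\varpi_v,1,\dots,1)$ at $v$,
with $i$ entries $\varpi_v$, and $1$ at the other places. Let $t_*\in T^+$ be
$\mathrm{diag}(p^{2(n-1)},\dots,p^2,1)$ at every place.

\subsection{The patched representation}

We write $\Pi=\Pi_\infty$, and $\Pi^{\rm an}$ for the vectors that are locally
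analytic for $G$. The patching construction comes with a local homomorphism
\[S_\infty=\cO_L[[\Z_p^q]]\longrightarrow
R_\infty=\Big(\widehat{\bigotimes}_{v\in S}R^{\bar\square}_{\rhobar_v}\Big)
[[x_1,\dots,x_g]],\]
where $q=g+|S|n^2+[F^+:\Q]\frac{n(n-1)}2$.

Let $\bk=(\bk_v)_{v\in S_p}$ be a weight with $k_{\tau,1}>\dots>k_{\tau,n}$ for
all $\tau$. We always write $\lambda$ for the dominant algebraic character of $T$
given by $\lambda_{\tau,i}=k_{\tau,i}+i-1$, and $L(\lambda)$ for the irreducible
algebraic representation of highest weight $\lambda$. Then
\[V_\lambda=\Hom_{\mathfrak g}(L(\lambda),\Pi^{\rm an})\]
is a smooth representation of $G$. Its subspace
$V_\lambda^{K_p}=\Hom_{K_p}(L(\lambda),\Pi)$ carries the Hecke operators
$T_{v,j}=[K_pt_{v,j}K_p]$.

Let $R_\infty^{\bk}$ be the quotient of $R_\infty$ in which each factor at
$v\in S_p$ is replaced by the crystalline deformation ring of weight $\bk_v$ of
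\cite{Kisin}. These rings are reduced by definition. The generic fibre
$\fX_\infty^{\bk}$ of $R_\infty^{\bk}$ is thus a product of reduced spaces in
characteristic $0$, and is reduced. By \cite[Th.~4.1]{CEGGPS} there are elements
$a_{v,j}\in R_\infty^{\bk}[1/p]$ whose value at each point is $\sigma_j$ of the
Frobenius eigenvalues at $v$. We use exactly two properties of $\Pi$.

\begin{itemize}
\item[(P1)] The actions of $G$ and $R_\infty$ on $\Pi$ are continuous and commute.
They preserve a unit ball whose $\cO_L$-dual is finite projective over
$S_\infty[[K_p]]$.
\item[(P2)] For every $\bk$ as above, $R_\infty$ acts on $V_\lambda^{K_p}$ through
$R_\infty^{\bk}$, and $q_v^{j(j-1)/2}T_{v,j}$ acts on this space as $a_{v,j}$.
\end{itemize}

These are \cite[\S2]{CEGGPS} and \cite[Lem.~4.17]{CEGGPS}, in the normalisation of
\cite{BHS}. Property (P2) is classical local-global compatibility at each
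Taylor--Wiles level, passed to the limit. The construction in \cite{CEGGPS} is
written for one place above $p$. As in \cite{BHS}, which starts from the same
inputs, it is run here at all places above $p$ at once; this does not affect the
proofs of (P1) and (P2).

\subsection{First properties}

Let $\fA=\fX_\infty\times\widehat T$. A vector of $\Pi$ is \emph{locally
$R_\infty$-analytic} if it is locally analytic for $\Z_p^s\times G$, where
$\cO_L[[\Z_p^s]]\twoheadrightarrow R_\infty$ is a presentation. By definition,
$X_p(\rhobar)$ is cut out by the annihilator of the coherent sheaf $\cM_\infty$ on
$\fA$ whose global sections are dual to $J_B(\Pi^{R_\infty\text{-an}})$. Here $J_B$
is the finite slope part of the $N^0$-invariants for the operators
$\delta_B(t)U_t$, and $\delta_B$ is the modulus character \cite[\S3]{Em}. The
automorphism $\iota$ of $\widehat T$, and of $\fA$, is given by
\begin{equation}\label{iota}
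\iota(\delta)(t)=\delta_B(t)\,u_t(\delta),\qquad
u_t(\delta)=\prod_{v,i}(\delta_{v,i}\,\varepsilon^{i-1})(z_{v,i})
\quad\text{for }t=\mathrm{diag}(z_{v,i}).
\end{equation}
We undo this twist once and for all by putting
\[\cM=\iota^*\cM_\infty,\qquad X=\iota^{-1}(X_p(\rhobar)),\qquad
Y=\prod_{v\in S_p}\Xtri(\rhobar_v)\times\fX^\square_{\rhobar^p}\times\UU^g .\]
So $X$ is the schematic support of $\cM$, and $Y$ is a reduced closed subspace of
$\fA$. Let $\cI\subset\cO_\fA$ be the ideal of $Y$.

We shall only use the completed stalks of $\cM$, which are easy to describe. The
monoid algebra $\TT=R_\infty[1/p][T^+]$ acts on $(\Pi^{\rm an})^{N^0}$ by
$t\mapsto U_t$. It maps to $\cO(\fA)$ by $t\mapsto u_t$, and it surjects onto the
ring of functions of any finite closed subspace of $\fA$. For $x\in\fA$, let $E_x$
be the union of the finite-dimensional $\TT$-submodules of $(\Pi^{\rm an})^{N^0}$
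supported at $x$. On such a submodule the $U_t$ are invertible, and $\Z_p^s$ acts
continuously, hence locally analytically. Its vectors are therefore locally
$R_\infty$-analytic. By the universal property of the finite slope part
\cite[\S3.2]{Em}, these submodules are exactly the finite-dimensional submodules
of $J_B(\Pi^{R_\infty\text{-an}})$ supported at $\iota(x)$. The latter are the
duals of the finite length quotients of $\cM_x$. Thus
\begin{equation}\label{stalk}
\widehat\cM_x=\Hom_L(E_x,L).
\end{equation}

Let $\Lambda=T^0\times\Z_p^q$, with character space
$\cW=\widehat{T^0}\times\UU^q$. The natural map $\Lambda\to\TT^\times$ defines the
\emph{weight map} $\omega:\fA\to\cW$. We have
\begin{equation}\label{dimW}
\dim\cW=q+n[F^+:\Q]=g+|S|n^2+[F^+:\Q]\tfrac{n(n+1)}2 .
\end{equation}
The following proposition says that $X$ has the usual properties of an
eigenvariety. It depends only on (P1) and is proved in the appendix.

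\begin{prop}\label{spectral}
(i) Every point of $X$ has an affinoid neighbourhood $\Omega\subset X$ that is
finite over a connected affinoid open $W\subset\cW$, with $\cM(\Omega)$ projective
over $\cO(W)$.\\
(ii) The image in $\cW$ of an irreducible component of $X$ is Zariski open.
\end{prop}

Note that (i) is preserved when $W$ is shrunk and $\Omega$ is replaced by its
preimage.

\begin{coro}\label{pure}
The space $X$ is equidimensional of dimension $\dim\cW$. For $\Omega$ and $W$ as
above, each irreducible component of $\Omega$ surjects onto $W$. The support of a
coherent ideal of $\cO_X$ is a union of irreducible components of $X$.
\end{coro}

\begin{proof}
The ring $\cO(\Omega)$ embeds in $\End_{\cO(W)}(\cM(\Omega))$, so it is finite and
torsion free over the domain $\cO(W)$. Each of its associated primes therefore
lies over $(0)$, and defines a closed subspace that is finite and surjective over
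$W$. This gives the first two claims. The associated primes of an ideal are among
those of the ring, so the support of an ideal is empty or of pure dimension
$\dim X$. This gives the third.
\end{proof}

\subsection{The fibre at a good weight}

Call $x=(y,\delta)\in\fA$ \emph{good of weight $\bk$} if each $\delta_v$ is good
of weight $\bk_v$. Such a point lies in the fibre $\fA_\lambda$ of
$\fA\to\widehat{T^0}$ above $\lambda|_{T^0}$. Let $\fm_\lambda$ be the ideal of
this fibre. The space $\fA_\lambda$ is the product of $\fX_\infty$ and a torus
with coordinates $\varphi_{v,i}$, where
$\delta_{v,i}=z^{\bk_{v,i}}\unr(\varphi_{v,i})$. On it we have
\begin{equation}\label{ut}
u_t=\lambda(t)\prod_{j\leq i}q_v^{1-j}\varphi_{v,j}\qquad\text{for }t=t_{v,i}.
\end{equation}

Let $I\subset K_p$ be the upper triangular Iwahori subgroup, $\cH$ the Hecke
algebra of $(G,I)$ over $L$, and $e\in\cH$ the idempotent of $K_p$. We recall two
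classical facts.

\begin{itemize}
\item[(H1)] For $t\in T^+$ the elements $[ItI]$ are invertible, commute, and act
on $I$-invariants as $U_t$. Put
$\Phi_{v,i}=q_v^{i-1}[It_{v,i}I][It_{v,i-1}I]^{-1}$. The centre of $\cH$ consists
of the Laurent polynomials in the $\Phi_{v,i}$ that are symmetric in $i$ for each
$v$, and $\cH$ is finite over its centre. The element $\sigma_j(\Phi_v)$ acts on
$K_p$-invariants as $q_v^{j(j-1)/2}T_{v,j}$. (These are the theorems of Bernstein
and Satake; see \cite{HKP}.)
\item[(H2)] Consider a simple $\cH\otimes_L\overline L$-module on which the centre
acts by evaluation at $(\varphi_{v,i})$. It is the module of $I$-invariants of a
subquotient of the normalised induction of
$\bigotimes_{v,i}\unr(q_v^{(1-n)/2}\varphi_{v,i})$ \cite{Borel,Cass}. If no ratio
$\varphi_{v,i}/\varphi_{v,j}$ equals $q_v$, this induction is irreducible
\cite[Th.~4.2]{BZ}, and so $e$ does not kill the module.
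\end{itemize}

\begin{prop}\label{fibre}
Let $x\in X$ be good of weight $\bk$. Then $\cI_x\cM_x\subset\fm_\lambda\cM_x$.
Moreover, for each $v\in S_p$, the $v$-component of $x$ lies in
$\Utri(\rhobar_v)^{\rm reg}$.
\end{prop}

\begin{proof}
Let $Z\subset\fA_\lambda$ be the closed subspace defined by
\begin{equation}\label{equations}
\ker(R_\infty\to R_\infty^{\bk})\qquad\text{and}\qquad
\sigma_j(\varphi_v)-a_{v,j}\quad(v\in S_p,\ 1\leq j\leq n),
\end{equation}
where the $a_{v,j}$ are lifted to $R_\infty[1/p]$. It parametrises the points of
$\fX_\infty^{\bk}$ together with orderings of their Frobenius eigenvalues. We
first show that the functions \eqref{equations} kill $\cM_x/\fm_\lambda\cM_x$. By
\eqref{stalk}, it suffices to show that they kill every finite-dimensional
$\TT$-submodule $E\subset E_x$ on which $T^0$ acts by $\lambda$.

\emph{Step 1: $E$ consists of locally algebraic vectors.} Let $\alpha$ be the
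simple root of $\mathfrak g$ indexed by $(v,\tau,i)$. Put
$m=k_{\tau,i}-k_{\tau,i+1}=\langle\lambda,\alpha^\vee\rangle+1$, and let
$\theta\in U(\mathfrak g)$ be the $m$-th power of a root vector for $-\alpha$. The
image of $\theta$ in the Verma module $M(\lambda)$ is killed by $\mathfrak n$, and
as $\alpha$ varies these images generate the kernel of
$M(\lambda)\to L(\lambda)$ \cite[\S\S1.4, 2.6]{Hum}.

The adjoint action of $N$ on $M(\lambda)$ is algebraic, and its derivative is the
action of $\mathfrak n$. So it fixes the image of $\theta$. Hence $\theta$
commutes with $N$ on the space of vectors of $\Pi^{\rm an}$ on which $\mathfrak b$
acts by $\lambda$. That space is $B$-stable and contains $E$. It follows that
$\theta E\subset\Pi^{N^0}$ and that
\[U_t\,\theta\xi=\alpha(t)^{-m}\,\theta\,U_t\xi\qquad(\xi\in E,\ t\in T^+).\]
Take $t=t_{v,i}$. Since $\varepsilon$ is unitary, the eigenvalues of $U_t$ on $E$
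have valuation $\val_v\delta_{v,[i]}(\varpi_v)$, which is less than $m$ by
\eqref{gap}. The eigenvalues of $U_t$ on $\theta E$ thus have negative valuation.
But $U_t$ preserves the unit ball of $\Pi^{N^0}$. So $\theta E=0$.

Every $\xi\in E$ is therefore the image of a fixed highest weight vector of
$L(\lambda)$ under a unique element of $V_\lambda$. This gives an
$R_\infty$-linear isomorphism from $E$ onto a subspace
$E'\subset V_\lambda^{T^0N^0}$. It carries $\lambda(t)^{-1}U_t$ to $U_t$.

\emph{Step 2: $E'$ is fixed by $I$.} Let $t$ be a power of $t_*$ so large that
$t^{-1}(\overline N\cap I)t$ fixes $E'$. For $\xi\in E'$, the vector $t\xi$ is
fixed by $T^0(\overline N\cap I)$. As $I=N^0T^0(\overline N\cap I)$, its average
over $I$ equals its average over $N^0$, which is a nonzero multiple of $U_t\xi$.
So $E'=U_tE'\subset V_\lambda^I$. By \eqref{ut}, the function $\varphi_{v,i}$ acts
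on $E'$ as $\Phi_{v,i}$.

\emph{Step 3: passage from $K_p$ to $I$.} Take one of the functions
\eqref{equations} and replace $\varphi_v$ by $\Phi_v$. By (H1) we get an
$\cH$-linear endomorphism $c$ of $V_\lambda^I$, and by (P2) it kills
$eV_\lambda^I=V_\lambda^{K_p}$. So $e$ kills $c\,\cH E'$, which is a quotient of
the finite-dimensional $\cH$-module $\cH E'$. The central characters occurring in
$\cH E'\otimes_L\overline L$ are given by the conjugates of $(\varphi_{v,i}(x))$.
By Lemma \ref{numerical}(i) and (H2), $e$ kills no simple subquotient of this
module. Hence $c\,\cH E'=0$, and $c$ kills $E'$.

\emph{Step 4: $Z$ is contained in $Y$ near $x$.} We now know that the ideal
$\cI_Z$ of $Z$ in $\fA$ kills $\cM_x/\fm_\lambda\cM_x$. This module is nonzero, so
$x\in Z$. For each $v$ the $\varphi_{v,i}(x)$ are distinct, so
$Z\to\fX_\infty^{\bk}$ is \'etale at $x$. Hence $Z$ is reduced near $x$. The
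valuations of the $\varphi_{v,i}$ are constant near $x$, so all points of $Z$ near
$x$ are good. By Lemma \ref{numerical}(ii) their $v$-components lie in
$\Utri(\rhobar_v)^{\rm reg}$, and in particular these points lie in $Y$. As $Z$ is
reduced near $x$, we get $\cI_x\subset\cI_{Z,x}$. This proves both claims.
\end{proof}

\subsection{Irreducible components of $X_p(\rhobar)$}

We recall a standard density property of weights. Every algebraic character
$\lambda_0\in\widehat{T^0}$ has a basis of neighbourhoods that are closed
polydiscs. They consist of the characters
\[\mathrm{diag}(z_{v,i})\longmapsto\lambda_0(\mathrm{diag}(z_{v,i}))
\prod_{v,\tau,i}\exp\big(s_{\tau,i}\log\tau(z_{v,i})\big)\]
with the $s_{\tau,i}$ small. Such a character is algebraic when the $s_{\tau,i}$
are sufficiently divisible integers. For any constant $b$, the algebraic $\lambda$
with $\lambda_{\tau,i}-\lambda_{\tau,i+1}>b$ for all $\tau,i$ are Zariski dense in
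such a polydisc, because their $p$-adic closure contains all small enough
$\Z_p$-points. Moreover, every character of the torsion subgroup of $T^0$ extends
to an algebraic character. So the algebraic characters meet every connected
component of $\widehat{T^0}$, and are Zariski dense in $\widehat{T^0}$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be an irreducible component of $X$. By Proposition \ref{spectral}(ii), it
contains a point $x_0$ whose image in $\widehat{T^0}$ is algebraic. Choose
$\Omega\ni x_0$ and $W$ as in Proposition \ref{spectral}(i). We may assume that
$W=W_1\times W_2$, with $W_1\subset\widehat{T^0}$ a polydisc as above and
$W_2\subset\UU^q$. The valuations of the units $\delta_{v,i}(\varpi_v)$ are
bounded on $\Omega$. So there is a Zariski dense set $\Sigma\subset W_1$ of
algebraic characters such that all points of $\Omega$ above $\Sigma$ are good.

\emph{$X$ is a closed subspace of $Y$.} Proposition \ref{fibre} gives
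\[\cI\cdot\cM(\Omega)\subset\bigcap_{\lambda\in\Sigma}\fm_\lambda\,\cM(\Omega).\]
The right-hand side is zero, because $\cM(\Omega)$ is a direct summand of a finite
free $\cO(W)$-module and $\bigcap_{\lambda\in\Sigma}\fm_\lambda\cO(W)=0$. So the
ideal $\cI\cO_X$ vanishes on $\Omega$, and its support does not contain $C$. Since
$C$ was arbitrary, Corollary \ref{pure} shows that $\cI\cO_X=0$.

\emph{$C$ is a component of $Y$.} The set $C\cap\Omega$ contains an irreducible
component of $\Omega$, which surjects onto $W$. So $C$ contains a good point $x$.
For $v\nmid p$, the generic fibre of the framed deformation ring has dimension
$n^2$ \cite[Th.~2.1.6]{Gee}. Propositions \ref{fibre} and \ref{tangent}, together
with \eqref{dimW}, now give
\[\dim_xY\leq\sum_{v\in S_p}\Big(n^2+[F_v^+:\Q_p]\tfrac{n(n+1)}2\Big)
+|S\smallsetminus S_p|\,n^2+g=\dim\cW=\dim C .\]
An irreducible component of $Y$ that contains $C$ passes through $x$, so it is
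equal to $C$.

\emph{$X$ is reduced.} Take a point of $C$ that lies on no other component of $Y$.
Near this point, $X$ is a closed subspace of the reduced space $Y$ and has the
same points, so $X=Y$ there. Hence the support of the nilradical of $\cO_X$ does
not contain $C$. By Corollary \ref{pure}, the nilradical is zero.
\end{proof}

\section{Appendix}

We prove Proposition \ref{spectral} by identifying $X$ with an output of the
eigenvariety machine.

\subsection{Some Banach modules}

For $h\geq1$ let $K_h$ be the kernel of reduction modulo $p^h$ on $K_p$. A
function on a coset of $K_h$ is \emph{analytic} if it is given by one convergent
power series in $\Z_p$-coordinates of the matrix entries.

Let $\Sp A\to\cW$ be a morphism from an affinoid, and $\kappa:\Lambda\to A^\times$
the corresponding character. Fix a finite subset of $T^+$ that contains $t_*$ and
generates $T^+/T^0$. Say that $h$ is \emph{large} for $A$ if $\kappa$ is analytic
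on $T\cap K_h$ and $N\cap K_h\subset tN^0t^{-1}$ for all $t$ in this subset. For
such $h$ put
\[P_h(A)=\{\xi\in(\Pi\widehat\otimes_LA)^{N^0,\ \Lambda=\kappa}\mid
g\mapsto g\xi\text{ is analytic on }K_h\}.\]
This is a Banach $A$-module, normed by the coefficients of the power series.

\begin{lemm}\label{banach}
(i) The module $P_h(A)$ is a direct summand of an orthonormalisable module, and
its formation commutes with base change in $A$. The inclusion
$P_h(A)\to P_{h+1}(A)$ is compact.\\
(ii) The algebra $\TT$ acts on $P_h(A)$ by continuous operators, and the orbit
maps of $R_\infty$ are continuous. The operator $\phi=U_{t_*}$ maps $P_{h+2}(A)$
continuously into $P_h(A)$.
\end{lemm}

\begin{proof}
(i) The definition of $P_h(A)$ is an additive functor of the Banach representation
$\Pi$ of $K_p\times\Z_p^q$. By (P1) we may therefore replace $\Pi$ by the space of
continuous functions on $K_p\times\Z_p^q$. Then $P_h(A)$ is the module of
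functions $K_p\to A$ that transform by $\kappa$ under right translation by
$T^0N^0$ and are analytic on each coset of $K_h$. By the Iwahori decomposition of
$K_h$, the group $K_p$ is a finite disjoint union of sets
$g\,(\overline N\cap K_h)\,T^0N^0$. Restriction to the sets
$g\,(\overline N\cap K_h)$ identifies $P_h(A)$ with a finite direct sum of Tate
algebras over $A$. The map to $P_{h+1}(A)$ is restriction to strictly smaller
polydiscs. All the claims follow.

(ii) The ring $R_\infty$ acts on power series coefficient by coefficient, by
operators of norm at most $1$. So it preserves $P_h(A)$, with continuous orbit
maps. Let $t$ be in the fixed finite subset, and write $g\in K_h$ as
$\bar\nu s\nu$ with $\bar\nu\in\overline N$, $s\in T$ and $\nu\in N$. For
$\xi\in(\Pi\widehat\otimes_LA)^{N^0,\,\Lambda=\kappa}$ we have
\[g\,t\xi=\kappa(s)\;t\,(t^{-1}\bar\nu t)\,\xi .\]
Here $t^{-1}\bar\nu t$ lies in $K_h$, and in $K_{h+2}$ when $t=t_*$. So $t\xi$ is
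analytic on $K_h$, with norm bounded in terms of that of $\xi$, if $\xi\in P_h(A)$,
or if $t=t_*$ and $\xi\in P_{h+2}(A)$. The same holds for $U_t\xi$, because $N^0$
normalises $K_h$.
\end{proof}

\subsection{The eigenvariety machine}

By the lemma, $\phi$ is compact on $P_h(A)$, and is even compact as a map
$P_{h+1}(A)\to P_h(A)$. So the inclusions $P_h(A)\to P_{h+1}(A)$ are links in the
sense of \cite[\S5]{Buzzard}. We may thus apply
\cite[Constr.~5.7, Lem.~5.9]{Buzzard} and \cite[Prop.~6.4.2, Cor.~6.4.4]{Che} to
the modules $P_h(A)$, where $\Sp A$ runs over the affinoid opens of $\cW$ and $h$
is the least integer that is large for $A$. We obtain a rigid space $\cE$ over
$\cW$ and a homomorphism $\TT\to\cO(\cE)$ with the following properties.

\begin{itemize}
\item[(a)] The weight and $\phi^{-1}$ define a finite morphism from $\cE$ to a
Fredholm hypersurface in $\cW\times\mathbb G_m$.
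\item[(b)] This hypersurface has an admissible cover whose preimages in $\cE$ are
charts $\Sp A_Q$ of the following kind. The affinoid $\Sp A\subset\cW$ is open and
connected, and $P_h(A)=Q\oplus Q'$ is a $\TT$-stable decomposition with $Q$ finite
projective. For some polynomial $f$ over $A$ with invertible constant term,
$f(\phi)$ is zero on $Q$ and invertible on $Q'$. The ring $A_Q$ is the image of
$\TT\otimes_LA$ in $\End_A(Q)$.
\item[(c)] The points of $\cE$ above $w\in\cW$ are the systems of
$\TT$-eigenvalues in $P_h(k(w))$ with $\phi\neq0$.
\item[(d)] Every irreducible component of $\cE$ has Zariski open image in $\cW$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{spectral}]
\emph{$\cE$ is a closed subspace of $\fA$.} Every element of $T^+$ divides a power
of $t_*$, so it is invertible in $A_Q$. The maps $R_\infty\to A_Q$ and
$T\to A_Q^\times$ are continuous, by Lemma \ref{banach}(ii) and because $T^0$ acts
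by $\kappa$. They define a morphism $j:\cE\to\fA$ over $\cW$. Its composite with
the separated map $(\omega,u_{t_*}^{-1})$ is finite by (a), so $j$ is finite. The
fibre of $j$ at a point $x$ lies in a single chart, and $A_Q$ is generated by
$\TT$ and $A$. So this fibre is empty or equal to $\Sp k(x)$. Hence $j$ is a
closed immersion.

\emph{$\cE$ equals $X$.} Let $x\in\fA$ and $w=\omega(x)$. Put
$\widehat A=\widehat\cO_{\cW,w}$ and $A_m=\widehat A/\fm_w^m$. Since
$\kappa(\Lambda)$ spans $A_m$ over $L$ for every $m$, formula \eqref{stalk} gives
\[H_m:=\Hom^{\rm cont}_{\widehat A}(\widehat\cM_x,A_m)
=(E_x\otimes_LA_m)^{\Lambda=\kappa},\]
where continuity refers to the adic topologies. In other words, $H_m$ is the union
of the finite-dimensional $\TT$-submodules of $\bigcup_{h'}P_{h'}(A_m)$ supported
at $x$. Such a submodule lies in $P_h(A_m)$ for every $h$ that is large for $A_m$,
because $\phi$ is bijective on it and lowers $h'$. If $x\in X$ then $H_1\neq0$,
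and so $x\in\cE$ by (c).

Now let $x$ lie in a chart $\Sp A_Q$. Then $f(\phi)$ vanishes at $x$, so it is
locally nilpotent on $H_m$. As it is invertible on $Q'$, we get
$H_m=(Q\otimes_AA_m)_x$. The completion $\widehat Q_x$ is a direct summand of
$Q\otimes_A\widehat A$, hence is free over $\widehat A$, of rank $\ell$ say. The
case $m=1$ and Nakayama's lemma for complete modules show that $\widehat\cM_x$ is
generated over $\widehat A$ by $\ell$ elements. Passing to the limit in $m$ gives
\[\Hom_{\widehat A}(\widehat\cM_x,\widehat A)=\widehat Q_x .\]
So $\widehat\cM_x$ has generic rank $\ell$ over the domain $\widehat A$. It is
therefore free, and dual to $\widehat Q_x$. The duality is $\TT$-linear, so the
two modules have the same annihilator in $\widehat\cO_{\fA,x}$. These annihilators
are the completed ideals of $X$ and of $\cE$. Hence $X=\cE$.

Part (ii) is now (d). For part (i), take $\Omega=\Sp A_Q$ and $W=\Sp A$. The
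module $\cM(\Omega)$ is finite over $A$, and its completions at maximal ideals are
free, so it is projective.
\end{proof}

\end{document}
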